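# A short proof that integral lower bounds for scalar curvature survive $C^0$ limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Lee used Ricci flow to prove that a scalar curvature lower bound passes to a $C^0$ limit of metrics, even if it holds only up to an error tending to zero in $L^{n/2}$ or in a Morrey norm. We prove both statements by one short linear argument on a cube. The only geometric input is the Lichnerowicz formula. The only existence statement needed follows by counting dimensions of spaces of trigonometric polynomials.

## 1. Introduction

Write $R_g$ for the scalar curvature of $g$, and $f_-=\max(-f,0)$.

**Theorem 1** (Huang–Lee [HL, Theorems 1.2 and 1.3]). *Let $g_i$ and $g$ be $C^2$ metrics on a possibly open manifold $M^n$, $n\ge3$, with $g_i\to g$ in $C^0_{\rm loc}$. Let $\kappa$ be a continuous function, and put $V_i=(R_{g_i}-\kappa)_-$. Assume one of the following.*

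*(a) For every ball $B_g(x,s)$ with $s\le1$, we have $\int_{B_g(x,s)}V_i^{n/2}\,d\mu_g\to0$.*

*(b) $M$ is compact, $\kappa$ is constant, and there are $\beta>0$ and $\varepsilon_i\to0$ with $\int_{B_g(x,s)}V_i\,d\mu_g\le\varepsilon_i s^{n-2+2\beta}$ for all $x$ and all $s\le\operatorname{diam}(M,g)$.*

*Then $R_g\ge\kappa$ everywhere.*

### Previous proofs

The case $V_i=0$ is due to Gromov [G1, G2], who deduced it from comparison theorems for mean-convex domains. Bamler [B] reproved it by Ricci flow. In dimension three, Mazurowski and Yao gave proofs and extensions of that case using harmonic functions, $\mu$-bubbles and $p$-harmonic functions [MY1, MY2, MY3]. Lee [L] extended their quantitative estimate to all dimensions, again by Ricci flow.

For Theorem 1 itself, the simplest proof I know is the original one. It uses:

- existence, derivative estimates and $C^0$-stability for the Ricci–DeTurck flow [S, KL];
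- for (a), a localized $L^{n/2}$ estimate built on Perelman's distance distortion lemma;
- for (b), the heat kernel bound of [BCW] and a uniqueness theorem of [BG].

### What is new

The proof below uses no flow, minimal hypersurface, index theorem or regularity theory. It does not assume Gromov's theorem, which it reproves. Besides the Lichnerowicz formula, it needs only elementary analysis: Fourier series, basic facts on $H^1_0$ (including the Rellich and Sobolev embeddings), Weierstrass approximation and the Newton potential.

It also gives a common generalization of (a) and (b). For a bounded function $V\ge0$ on a bounded open set $U\subset\mathbb R^n$, put
$$[V]_U=\sup_{0\ne u\in C_c^\infty(U)}\frac{\int Vu^2\,dx}{\int|du|^2\,dx}.$$

**Theorem 2.** *Let $g_i,g,\kappa,V_i$ be as in Theorem 1. In place of (a) or (b), assume that every point has a coordinate neighbourhood $U$ with $[V_i]_U\to0$. Then $R_g\ge\kappa$.*

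The hypothesis does not depend on the chart, since $U$ may be shrunk.

The proof has two steps. Section 2 proves an inequality for $R_g$ in which no other derivatives of $g$ occur. Section 3 linearizes it at the flat metric. The theorems then follow by rescaling.

### Borrowed ideas

For the flat metric, the operator used below is a Witten deformation of $d+d^*$ [W]. Dirac operators with tangent potentials are familiar from the band and cube inequalities; see Cecchini–Zeidler [CZ] and Wang–Xie–Yu [WXY]. Combining the Lichnerowicz formula with Kato's inequality is standard; see for example [D]. The plan of detecting scalar curvature at small scales by a $C^0$-stable inequality is Gromov's, and is also followed in [MY1, MY3].

### Notation

Let $\Omega=(-\frac\pi2,\frac\pi2)^n$, let $\delta$ be the Euclidean metric, and let $\|\cdot\|$ be the Euclidean $L^2(\Omega)$ norm. Put
$$t_a=\tan x_a,\qquad \sigma_a=\partial_at_a=1+t_a^2 .$$
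For $u\in C_c^\infty(\Omega)$, integration by parts gives
$$0\le\|\partial_au+\tfrac12t_au\|^2=\|\partial_au\|^2-\tfrac14\int(1+\sigma_a)u^2\,dx.$$
By density, we obtain Hardy's inequality
$$\int\sigma_au^2\,dx\le4\|\partial_au\|^2\qquad(u\in H^1_0(\Omega)).\tag{1}$$
So each continuous metric $g$ on $\overline\Omega$ defines a bounded quadratic form on $H^1_0(\Omega)$:
$$Q_g(u)=\int_\Omega\big(|du|_g^2+W_gu^2\big)\,d\mu_g,\qquad W_g=\sum_a\big(t_a^2-\sqrt{g^{aa}}\,\sigma_a\big).$$
It involves no derivatives of $g$. Note that $W_\delta=-n$.

## 2. The basic inequality

**Lemma 3.** *Let $g$ be a $C^2$ metric on $\overline\Omega$ with $\|g-\delta\|_\infty$ sufficiently small, depending only on $n$. Then there is a nonzero $u\in H_0^1(\Omega)$ with*
$$Q_g(u)+\frac14\int_\Omega R_g\,u^2\,d\mu_g\le0 .$$

*Proof.* **Step 1: the operator.** Let $S=\Lambda^*\mathbb R^n=S^+\oplus S^-$, split into even and odd degrees. It has the orthonormal basis $e_I$, $I\subset\{1,\dots,n\}$. Let $\iota_a$ be the adjoint of $e_a\wedge$, and set
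$$c_a=e_a\wedge{}-\iota_a,\qquad \hat c_a=e_a\wedge{}+\iota_a .$$
These $2n$ matrices anticommute pairwise. Each $c_a$ is skew with square $-1$, and each $\hat c_a$ is symmetric with square $1$.

In the orthonormal frame $E_a=\sum_b(g^{-1/2})_{ab}\partial_b$, the spin connection and the Dirac operator on functions $\psi:\Omega\to S$ are
$$\nabla=d+\frac14\sum_{a,b}g(\nabla^gE_a,E_b)\,c_ac_b,\qquad D=\sum_ac_a\nabla_{E_a}.$$
The connection is metric, and $D$ is formally self-adjoint with respect to $d\mu_g$. The Lichnerowicz formula [LM, Theorem II.8.8] states that
$$D^2=\nabla^*\nabla+\tfrac14R_g.$$
This is a pointwise identity involving only two derivatives of $g$, so it holds for $C^2$ metrics.

Define
$$B_g=D+T,\qquad T=\sum_at_a\hat c_a .$$
This operator exchanges $S^+$ and $S^-$. By (1), it is bounded from $H^1_0$ to $L^2$. Each $\hat c_a$ commutes with $\nabla$, so
$$T^2=\sum_at_a^2,\qquad DT+TD=\sum_a\Big(\sum_b(E_bt_a)\,c_b\Big)\hat c_a .$$
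The $a$-th term of the last sum has operator norm $|dt_a|_g=\sqrt{g^{aa}}\,\sigma_a$. Hence
$$\int|B_g\psi|^2\,d\mu_g\ \ge\ \int\Big(|\nabla\psi|_g^2+\big(W_g+\tfrac14R_g\big)|\psi|^2\Big)\,d\mu_g\tag{2}$$
for $\psi\in C_c^\infty(\Omega;S)$. By (1) and density, (2) holds for all $\psi\in H^1_0(\Omega;S)$.

It now suffices to find a nonzero $\psi\in H^1_0(\Omega;S)$ with $B_g\psi=0$. Indeed, $u=|\psi|$ then lies in $H^1_0(\Omega)$. Since $\nabla$ is metric, $|du|_g\le|\nabla\psi|_g$ almost everywhere (Kato's inequality), and (2) gives the lemma.

**Step 2: counting dimensions.** For the flat metric,
$$B_\delta=\sum_a\Big(e_a\wedge(\partial_a+t_a)+\iota_a(-\partial_a+t_a)\Big).$$
For $m\ge1$, consider the following spaces of functions of one variable $y$, where $q$ is a polynomial and $s=\sin y$:
$$X_0=\{q(s)\cos y:\deg q\le m\},\qquad X_1=\{q(s)\cos^2y:\deg q\le m-1\}.$$
We compute
$$\begin{aligned}(\partial_y+\tan y)\big(q(s)\cos y\big)&=q'(s)\cos^2y,\\ (-\partial_y+\tan y)\big(q(s)\cos^2y\big)&=\big(3s\,q(s)-(1-s^2)q'(s)\big)\cos y .\end{aligned}$$
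Thus the first operator maps $X_0$ into $X_1$, and the second maps $X_1$ into $X_0$.

Let $P_m\subset H^1_0(\Omega;S)$ be spanned by the products $f_1(x_1)\cdots f_n(x_n)\,e_I$, where $f_a\in X_1$ for $a\in I$ and $f_a\in X_0$ for $a\notin I$. Let $P_m^\pm$ be its even and odd parts. These spaces increase with $m$, and $B_\delta P_m^+\subset P_m^-$. Moreover,
$$\dim P_m^+-\dim P_m^-=\sum_I(-m)^{|I|}(m+1)^{n-|I|}=\big((m+1)-m\big)^n=1 .$$
A homogeneous linear system with more unknowns than equations has a nonzero solution. So there is $\psi_m\in P_m^+$ with
$$\|\psi_m\|=1,\qquad B_g\psi_m\perp P_m^-\quad\text{in }L^2(dx).$$

**Step 3: the limit $m\to\infty$.** The difference $B_g-B_\delta$ is $\sum_ac_a(E_a-\partial_a)$ plus a bounded term of order zero. Hence, if $\|g-\delta\|_\infty$ is small in terms of $n$,
$$\|(B_g-B_\delta)\psi_m\|\le\tfrac12\|d\psi_m\|+C_g .$$
The constant $C_g$ depends on the first derivatives of $g$, but not on $m$. It is used only in this step, where $g$ is fixed.

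Since $B_\delta\psi_m\in P_m^-$ is orthogonal to $B_g\psi_m$, we have $\|B_\delta\psi_m\|\le\|(B_g-B_\delta)\psi_m\|$. Inequality (2) for the flat metric reads $\|d\psi_m\|^2\le\|B_\delta\psi_m\|^2+n$. Together these give
$$\|d\psi_m\|\le\tfrac12\|d\psi_m\|+C_g+\sqrt n .$$
So $(\psi_m)$ is bounded in $H^1_0$. By Rellich's theorem, a subsequence converges weakly in $H^1_0$ and strongly in $L^2$ to an $S^+$-valued $\psi$ with $\|\psi\|=1$.

The function $B_g\psi$ is $S^-$-valued and orthogonal to every $P_m^-$. Therefore its $e_I$-component, multiplied by the positive function $\prod_a\cos x_a\prod_{a\in I}\cos x_a$, is orthogonal to all polynomials in $\sin x_1,\dots,\sin x_n$. These polynomials are dense in $C(\overline\Omega)$ by Weierstrass's theorem. Hence $B_g\psi=0$. ∎

## 3. Linearization

Let
$$u_0=(2/\pi)^{n/2}\prod_a\cos x_a,\qquad\phi=u_0^2,$$
so that $\int_\Omega\phi\,dx=1$. For a continuous symmetric tensor $h$ on $\overline\Omega$, define
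$$L(h)=\int_\Omega\Big(\sum_{a,b}h_{ab}\,\partial_a\partial_b\phi-(\operatorname{tr}h)\,\Delta\phi\Big)\,dx .$$
This is continuous under uniform convergence of $h$. Both $\phi$ and $d\phi$ vanish on $\partial\Omega$. So for $h\in C^2(\overline\Omega)$, the number $L(h)$ is an average of the linearized scalar curvature:
$$L(h)=\int_\Omega\phi\,\sum_{a,b}\big(\partial_a\partial_bh_{ab}-\partial_a\partial_ah_{bb}\big)\,dx .\tag{3}$$

**Proposition 4.** *There are $\eta_0,C>0$, depending only on $n$, with the following property. Let $g=\delta+h$ be a $C^2$ metric on $\overline\Omega$, and let $k\in\mathbb R$. Put*
$$\eta=\|h\|_\infty+|k|,\qquad N=[(R_g-k)_-]_\Omega .$$
*If $\eta+N\le\eta_0$, then*
$$k\le L(h)+C(\eta^2+N).$$

*Proof.* All constants in this proof depend only on $n$. Define a quadratic form $\mathcal E$ by
$$Q_g(u)+\frac k4\int u^2\,d\mu_g=Q_\delta(u)+\mathcal E(u).$$
In $\mathcal E$, the coefficients of $\partial_au\,\partial_bu$ are bounded by $C\eta$, and the coefficient of $u^2$ is bounded by $C\eta\sum_a\sigma_a$. By (1), the associated bilinear form satisfies
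$$|\mathcal E(v,w)|\le C\eta\,\|dv\|\,\|dw\|.\tag{4}$$
Take $u$ from Lemma 3. Since $R_g\ge k-(R_g-k)_-$, and $d\mu_g\le4\,dx$ for small $\eta_0$,
$$Q_\delta(u)+\mathcal E(u)\le N\|du\|^2.\tag{5}$$

The Dirichlet eigenvalues of $\Omega$ are $j_1^2+\dots+j_n^2$ with integers $j_a\ge1$. The lowest is $n$, with eigenfunction $u_0$, and the next is $n+3$. Write $u=\alpha u_0+v$ with $v\perp u_0$ in $L^2$. Then
$$\|du\|^2=n\alpha^2+\|dv\|^2,\qquad Q_\delta(u)=\|dv\|^2-n\|v\|^2\ge\tfrac3{n+3}\|dv\|^2 .$$
Insert these into (5) and use (4). For small $\eta_0$ we can absorb the term $(C\eta+N)\|dv\|^2$, which leaves
$$\alpha^2\mathcal E(u_0)+\tfrac1{n+3}\|dv\|^2\le C\eta\,|\alpha|\,\|dv\|+nN\alpha^2 .$$
If $\alpha=0$, this forces $v=0$, contrary to $u\ne0$. So we may scale $u$ to have $\alpha=1$. Completing the square in $\|dv\|$ gives
$$\mathcal E(u_0)\le C\eta^2+nN.\tag{6}$$

It remains to compute $\mathcal E(u_0)$. We have
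$$\partial_au_0=-t_au_0,\qquad\partial_a\partial_b\phi=(4t_at_b-2\delta_{ab}\sigma_a)\,\phi .$$
The functions $t_at_b\phi$ and $\sigma_a\phi$ are bounded. Using $g^{ab}=\delta_{ab}-h_{ab}+O(\eta^2)$, we get, uniformly on $\Omega$,
$$\begin{aligned}|du_0|_g^2+W_gu_0^2&=\Big(\sum_{a,b}g^{ab}t_at_b+\sum_at_a^2-\sum_a\sqrt{g^{aa}}\,\sigma_a\Big)\phi\\&=\frac12\Delta\phi-\frac14\sum_{a,b}h_{ab}\,\partial_a\partial_b\phi+O(\eta^2).\end{aligned}$$
Integrate against $d\mu_g=\big(1+\frac12\operatorname{tr}h+O(\eta^2)\big)dx$. Since $\int\Delta\phi\,dx=0$, this gives $Q_g(u_0)=-\frac14L(h)+O(\eta^2)$. As $Q_\delta(u_0)=0$, it follows that
$$\mathcal E(u_0)=\tfrac14\big(k-L(h)\big)+O(\eta^2).$$
Together with (6), this proves the proposition. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* Fix $p\in M$ and a number $\kappa_0<\kappa(p)$. After a linear and a quadratic change of coordinates, we have $p=0$, $g_{ab}(0)=\delta_{ab}$ and $\partial g_{ab}(0)=0$. In such coordinates,
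$$R_g(p)=\sum_{a,b}\big(\partial_a\partial_bg_{ab}-\partial_a\partial_ag_{bb}\big)(0).$$
For small $r>0$, let $g^r$ be the metric on $\overline\Omega$ with components $g_{ab}(rx)$. Define $g_i^r$ in the same way. By Taylor's theorem and (3),
$$\|g^r-\delta\|_\infty=O(r^2),\qquad L(g^r-\delta)=r^2R_g(p)+o(r^2).\tag{7}$$

Fix $r$ so small that $r\overline\Omega\subset U$, that $\kappa\ge\kappa_0$ on $r\Omega$, and that $\|g^r-\delta\|_\infty+r^2|\kappa_0|<\eta_0$. Since $R_{g_i^r}(x)=r^2R_{g_i}(rx)$, a change of variables gives
$$\big[(R_{g_i^r}-r^2\kappa_0)_-\big]_\Omega\le\big[r^2V_i(r\,\cdot)\big]_\Omega=[V_i]_{r\Omega}\le[V_i]_U\longrightarrow0 .$$
Also $g_i^r\to g^r$ uniformly. So for large $i$, Proposition 4 applies to $g_i^r$ with $k=r^2\kappa_0$. Letting $i\to\infty$ and using (7), we obtain
$$r^2\kappa_0\le L(g^r-\delta)+C\big(\|g^r-\delta\|_\infty+r^2|\kappa_0|\big)^2=r^2R_g(p)+o(r^2).$$
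Divide by $r^2$, let $r\to0$, and then let $\kappa_0\uparrow\kappa(p)$. ∎

*Proof of Theorem 1.* Let $U$ be a small coordinate ball about a given point, on which the distance and volume of $g$ are comparable to the Euclidean ones. By Theorem 2, it suffices to show that $[V_i]_U\to0$.

In case (a), the Hölder and Sobolev inequalities give $[V_i]_U\le C_n\|V_i\|_{L^{n/2}(U)}\to0$.

In case (b), we may assume $V_i\not\equiv0$ on $U$. Since $V_i$ is bounded, its Newton potential
$$w_i(x)=\frac1{(n-2)|\mathbb S^{n-1}|}\int_U|x-y|^{2-n}\,V_i(y)\,dy$$
is a positive $C^1$ weak solution of $-\Delta w_i=V_i$ on $U$. Let $\rho$ be the Euclidean diameter of $U$. For $x\in U$, split the integral into the shells $2^{-j-1}\rho\le|x-y|<2^{-j}\rho$. By (b),
$$\sup_Uw_i\le C\varepsilon_i\sum_{j\ge0}(2^{-j}\rho)^{2\beta}\longrightarrow0,$$
with $C$ independent of $i$. For $u\in C_c^\infty(U)$, test the equation with $u^2/w_i$:
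$$\int\frac{V_i\,u^2}{w_i}\,dx=\int\Big(|du|^2-\Big|du-\frac u{w_i}\,dw_i\Big|^2\Big)dx\le\int|du|^2\,dx .$$
Thus $[V_i]_U\le\sup_Uw_i\to0$. ∎

## 5. A by-product

Proposition 4 also gives the quantitative form of Gromov's theorem, due to Mazurowski–Yao [MY1] for $n=3$ and to Lee [L] in general. The exponent $1/2$ is sharp [MY1]. Unlike Lee, we do not track how the constants depend on $g$.

**Corollary 5.** *Let $g$ be a smooth metric on a neighbourhood $U$ of $p$. There are $C,\varepsilon_0>0$ such that every $C^2$ metric $\tilde g$ on $U$ with $\varepsilon=\|\tilde g-g\|_{C^0(U)}\le\varepsilon_0$ satisfies*
$$\inf_UR_{\tilde g}\le R_g(p)+C\sqrt\varepsilon.$$

*Proof.* We may assume that $\varepsilon>0$ and $\inf_UR_{\tilde g}\ge R_g(p)$. Put $\kappa_0=\min\{\inf_UR_{\tilde g},\,R_g(p)+1\}$ and $r=\varepsilon^{1/4}$, and use the coordinates from the proof of Theorem 2. Since $g$ is smooth and $\phi$ is even, Taylor expansion in (3) improves the error $o(r^2)$ in (7) to $O(r^4)$. Also $\|\tilde g^r-g^r\|_\infty=O(r^4)$. Proposition 4, applied to $\tilde g^r$ with $k=r^2\kappa_0$ and $N=0$, gives $\kappa_0\le R_g(p)+Cr^2$. This is the claim once $Cr^2<1$. ∎
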